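# Liouvillian gap of the Hubbard chain with two-body loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic Hubbard chain of length $L$ with on-site two-body loss is studied for arbitrary interaction and loss rate. A lower bound on the decay rates is derived in every sector of particle number and total spin, using two virial identities. Together with an explicit spin wave, it shows that the slowest decay rate with $N$ particles is of order $N^3/L^5$, uniformly for $2\le N\le L$. The $L^{-2}$ law predicted from single spin flips is thereby established at every positive density, whereas the gap of the full Liouvillian is of order $L^{-5}$. As an application, the time needed to reach the dark states from an arbitrary initial state is determined up to constants.

## 1 Introduction

Dissipation can be used to prepare correlated states of a quantum many-body system. Given a Lindblad generator, one would like to identify its stationary states, to locate its spectrum, and to know how long the approach to stationarity takes. For interacting particles the last question is the hardest, since it involves all the decay modes at once.

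A basic example is the Hubbard model with inelastic on-site collisions, which has been realized with ultracold atoms [1]. Only singlet pairs are lost, so the total spin is conserved and the gas is driven towards states with a symmetric spin wave function. Foss-Feig, Daley, Thompson and Rey [2] proposed this mechanism for producing entangled Dicke states, and identified the stationary states in one dimension. The dynamics has been studied by rate equations and simulations for weak and strong loss [3, 4]. An integral formula for the propagator on the infinite chain was obtained recently [5].

The spectrum is accessible because a generator with pure loss is triangular with respect to the particle number [6, 7, 8]. Its eigenvalues are those of a Hubbard Hamiltonian with complex interaction, and two computations of the gap rest on this fact. Nakagawa, Kawakami and Ueda [8] solved the Lieb–Wu equations [9] for one flipped spin above a Fermi sea, and found a rate proportional to $L^{-2}$. Yoshida and Katsura [10] computed the rate of one flipped spin at half filling in any dimension, and checked on small systems that no other mode is slower. These computations exhibit particular eigenvalues, so they bound the gap from above. A lower bound has to exclude slow modes among exponentially many eigenvalues of a non-normal operator. To our knowledge, no such bound valid in all sectors has been available.

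Our aim is to determine the order of the gap for every particle number. On the ring $\mathbb Z_L$, $L\ge3$, we consider

$$\mathcal L\varrho=-i[T+UD,\varrho]+\sum_x\Big(\Gamma_x\varrho\Gamma_x^*-\tfrac12\{\Gamma_x^*\Gamma_x,\varrho\}\Big),\qquad \Gamma_x=\sqrt{2\gamma}\,c_{x\downarrow}c_{x\uparrow},\tag{1.1}$$

where $U\in\mathbb R$, $\gamma>0$ and

$$T=-\sum_{x,\sigma}(c^*_{x\sigma}c_{x+1,\sigma}+\text{h.c.}),\qquad D=\sum_xn_{x\uparrow}n_{x\downarrow}.$$

We set

$$u=U-i\gamma,\qquad H_{\rm eff}=T+uD .$$

Let $\mathcal H_{N,S}$ be the space of $N$-particle states of total spin $S$, and put $M=N/2-S$. The dark space $\mathcal D$ is spanned by the ferromagnetic states ($M=0$) and, for even $L$, by the two-particle singlets of total momentum $\pi$ without double occupancy. Below, $c$ and $C$ are positive absolute constants.

Our main result is a resolvent estimate. **For $2\le N\le L$, every real $E$ and every $\psi\in\mathcal H_{N,S}$ orthogonal to $\mathcal D$,**

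$$\|(H_{\rm eff}-E)\psi\|\ \ge\ c\,\frac{\gamma}{(1+|u|)^2}\,\frac{MN^3}{L^5}\,\|\psi\| .\tag{1.2}$$

Let $g_N$ be the minimum of $|\mathrm{Im}\,E|$ over the non-real $N$-particle eigenvalues of $H_{\rm eff}$. Let $g$ be the Liouvillian gap, that is, the smallest non-zero value of $|\mathrm{Re}\,z|$ on the spectrum of $\mathcal L$. **There is $L_0(u)$ such that, for $L\ge L_0(u)$ and all $2\le N\le L$,**

$$c\,\frac{\gamma}{(1+|u|)^2}\frac{N^3}{L^5}\le g_N\le C\,\frac{\gamma}{|u|^2}\frac{N^3}{L^5},\qquad c\,\frac{\gamma}{(1+|u|)^2}\frac1{L^5}\le g\le C\,\frac{\gamma}{|u|^2}\frac1{L^5}.\tag{1.3}$$

At fixed density $N/L\in(0,1]$ this proves the $L^{-2}$ law of [8, 10], with all spin sectors taken into account. It also shows that this law does not describe the gap of $\mathcal L$ itself.

The estimate (1.2) controls the time evolution as well. Let $\Pi_{\mathcal D}$ be the orthogonal projection onto $\mathcal D$. **For every initial state of total spin $S$,**

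$$1-\mathrm{tr}\,\Pi_{\mathcal D}\varrho(t)\le e^{1-t/\tau_S},\qquad \tau_S=C\,\frac{(1+|u|)^2}{\gamma}\,\frac{L^5\log(2+S)}{(1+S)^3}.\tag{1.4}$$

For fixed $u$ and $2S+2\le L$, this time scale is optimal up to the logarithm. The worst-case relaxation time is of order $L^5$, and it drops to $O(L^2\log L)$ when $S$ is proportional to $L$.

The proof of (1.2) does not use the Bethe ansatz. It relies on a periodic lattice version of the interaction Morawetz functionals known for nonlinear Schrödinger equations [11, 12], weighted by singlet projections. These projections are compared by the path method of [13].

In Section 2 we recall the triangular structure of $\mathcal L$ and fix the notation. Section 3 introduces a class of two-body multipliers and a general virial estimate. In Section 4 this estimate is applied twice to obtain (1.2), after which (1.3) and (1.4) are derived. Section 5 contains final comments. Elementary formulae are collected in Appendix A.

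## 2 The Hubbard chain with two-body loss

In this Section the problem is reduced to an inequality for antisymmetric wave functions.

### 2.1 Triangular structure and dark states

The generator can be written as

$$\mathcal L\varrho=-i(H_{\rm eff}\varrho-\varrho H_{\rm eff}^*)+\sum_x\Gamma_x\varrho\Gamma_x^* .$$

The first term preserves the particle number on both sides of $\varrho$, and the second lowers it. The second term therefore does not affect the spectrum, which consists of the numbers $-i(E-\overline{E'})$ with $E,E'$ eigenvalues of $H_{\rm eff}$ [6, 8]. All of these satisfy $\mathrm{Im}\,E\le0$, and the vacuum has $E'=0$. Hence

$$g=\min_Ng_N.\tag{2.1}$$

The operators $H_{\rm eff}$ and $\Gamma_x$ commute with the total spin. On $\mathcal D$ we have $D=0$ and $\Gamma_x=0$. Moreover $T$ preserves $\mathcal D$, because it commutes with the spin and vanishes on pairs of total momentum $\pi$. Thus $\mathcal D$ and its orthogonal complement are invariant under $H_{\rm eff}$, and the spectrum on $\mathcal D$ is real.

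Two cases are immediate. If $N>L$ then $D\ge N-L$, so that

$$\|(H_{\rm eff}-E)\psi\|\ge\gamma(N-L)\|\psi\|\qquad(E\in\mathbb R).\tag{2.2}$$

If $N=2$, we may fix the total momentum. When it equals $\pi$, the operator $H_{\rm eff}$ acts as the scalar $u$ on the complement of $\mathcal D$, and (1.2) holds. We exclude this value of the two-particle momentum from now on.

### 2.2 Wave functions

Let $2\le N\le L$ and $M\ge1$. We regard $N$-particle states as antisymmetric vectors in $(\ell^2(\mathbb Z_L)\otimes\mathbb C^2)^{\otimes N}$. Particle $a$ has position $x_a$ and momentum $k_a\in(2\pi/L)\mathbb Z$, taken modulo $2\pi$. Then

$$T=-2\sum_a\cos k_a,\qquad D=\sum_{a<b}\delta_{ab},$$

where $\delta_{ab}$ is the projection onto $x_a=x_b$. Let $\sigma_{ab}$ exchange the spins of $a$ and $b$, and set

$$Q_{ab}=\tfrac12(1-\sigma_{ab}),\qquad Q_a=\sum_{b\ne a}Q_{ab}.$$

On $\mathcal H_{N,S}$, the operator $\sum_{a<b}Q_{ab}$ is the scalar

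$$\mathcal C=\tfrac12M(N-M+1)\ge\tfrac14MN .\tag{2.3}$$

We use the parameters

$$\rho=N/L,\qquad R=L/N,\qquad \Lambda=L^3R^2=L^5/N^2 .$$

The notation $A\lesssim B$ means $A\le CB$ with an absolute constant.

Fix a unit vector $\psi\in\mathcal H_{N,S}$ and a real number $E$, and write $\langle O\rangle=\langle\psi,O\psi\rangle$. Define

$$f=(H_{\rm eff}-E)\psi,\qquad \epsilon^2=\langle D\rangle,\qquad \mathcal E=\frac{(1+|u|)^2}{\gamma}\|f\| .$$

The imaginary part of $\langle\psi,f\rangle$ gives $\gamma\epsilon^2\le\|f\|$. Consequently

$$\|f\|\le\mathcal E,\qquad (1+|u|)^2\epsilon^2\le\mathcal E.\tag{2.4}$$

By (2.3), the estimate (1.2) will follow from

$$\mathcal C\lesssim\Lambda\mathcal E.\tag{2.5}$$

## 3 Two-body multipliers

In this Section we work first on $\ell^2(\mathbb Z_L^2)$, with plane waves $|k,k'\rangle$ and relative coordinate $r=x_1-x_2$. A function $F(k,k')$ is identified with the corresponding Fourier multiplier.

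### 3.1 Commutation relations

Put $p=(k-k')/2$ and $P=k+k'$. The kinetic energy and the relative velocity are

$$T_2=-2\cos k-2\cos k',\qquad V=2\sin k-2\sin k'=4\sin p\,\cos\frac P2 .$$

The operator $e^{i\kappa r}$ maps $|k,k'\rangle$ to $|k+\kappa,k'-\kappa\rangle$. The projection $\delta$ onto $r=0$ satisfies $L\delta=\sum_\kappa e^{i\kappa r}$, where $\kappa$ runs over the momenta. For $\kappa\ne0$, the addition formulae give

$$\cot\frac\kappa2\;[T_2,e^{i\kappa r}]=Ve^{i\kappa r}+e^{i\kappa r}V,\tag{3.1}$$

$$[T_2,e^{i\kappa r}]\,|k,k\rangle=8\cos k\,\sin^2\frac\kappa2\;e^{i\kappa r}|k,k\rangle.\tag{3.2}$$

Introduce the multiplication operators

$$\mathsf c=\sum_{\kappa\ne0}\cot\frac\kappa2\;e^{i\kappa r},\qquad \mathsf h=\frac1L\sum_{\kappa\ne0}\frac{e^{i\kappa r}}{\sin^2(\kappa/2)} .$$

Both have norm at most $L$, by (A.3). Summing (3.1) over $\kappa$ yields

$$[T_2,\mathsf c]=L(V\delta+\delta V)-2V.$$

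Let $\theta(k,k')$ be a symmetric function vanishing where $V=0$, and let $\theta/V$ be zero at those points. If $\varphi$ is symmetric in the two positions, then $(\theta/V)\varphi$ is antisymmetric and is annihilated by $\delta$. Hence

$$[T_2,\mathsf c\,\theta/V]\,\varphi=(L\delta-2)\,\theta\varphi .\tag{3.3}$$

Similarly, let $w(k,k')$ be supported on $\{k=k',\ \cos k\ne0\}$. Then (3.2) gives

$$\Big[T_2,\ \mathsf h\,\frac{Lw}{8\cos k}\Big]=(L\delta-1)\,w .\tag{3.4}$$

### 3.2 Admissible symbols

Define

$$\mathsf e(k,k')=\frac1{(|\sin p|+\rho)(|\cos(P/2)|+\rho)},\qquad W(y)=\Big(1+\frac{|y|}R\Big)^{-2},$$

where $|y|$ is the distance from $y$ to $0$ on the ring.

We call $F(k,k')$ *admissible* if $|F|\lesssim\mathsf e$ and $F$ changes by $O(\mathsf e/N)$ when $k$ or $k'$ moves by $2\pi/L$. The function $\mathsf e$ changes by a bounded factor over such a step. So a smooth function satisfying $|F|+\rho|\nabla F|\lesssim\mathsf e$ is admissible. For bounded $N$, the condition $|F|\lesssim\mathsf e$ alone suffices.

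An operator is a *multiplier of size $\ell$* if it has the form

$$m=\sum_j\mathsf s_jF_j,$$

where the $F_j$ are admissible with uniform constants and the $\mathsf s_j$ are multiplication operators in position space with $\sum_j\|\mathsf s_j\|\lesssim\ell$. We claim that such an $m$, and also $m^*$, satisfies

$$\|m\|\lesssim\ell R^2,\qquad \|\delta m\|\lesssim\ell R^{3/2},\qquad \|1_{x_i=x}\,m\varphi\|\lesssim\ell R^{3/2}\,\|W(x_i-x)^{1/2}\varphi\|,\tag{3.5}$$

for $i=1,2$, every site $x$ and every $\varphi$.

Multiplication operators commute with $\delta$, $1_{x_i=x}$ and $W$. It is therefore enough to treat $m=F$ and $\ell=1$. The first bound follows from $\mathsf e\le R^2$.

At fixed $P$, the operator $\delta$ projects onto $L^{-1/2}\sum_k|k,P-k\rangle$. Thus, by (A.4),

$$\|\delta F\|^2=\max_P\frac1L\sum_k|F(k,P-k)|^2\lesssim R^3 .$$

For the third bound take $i=1$ and fix $k'$. Then $F$ acts on $x_1$ by convolution with $\hat F(y)=L^{-1}\sum_kF(k,k')e^{iky}$. Apply Parseval's identity to $F$ and to its first difference, and use $|e^{2\pi iy/L}-1|\ge4|y|/L$. This gives

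$$\sum_y\frac{|\hat F(y)|^2}{W(y)}\lesssim\frac1L\sum_k\mathsf e(k,k')^2\lesssim R^3 .$$

The Cauchy–Schwarz inequality in $y$, followed by summation over $k'$, completes the proof of (3.5).

### 3.3 A virial estimate

We return to $N$ particles and write $m_{ab}$ for $m$ acting on $(x_a,x_b)$. The local density seen by particle $a$ is measured by

$$W_{ac}=W(x_a-x_c),\qquad n_a=\sum_{c\ne a}W_{ac}.$$

Let $m$ be a multiplier of size $\ell$. Let $G_{ab}$ be operators acting only on the spins, with $0\le G_{ab}\le\lambda$. Set

$$X=\sum_{a\ne b}m_{ab}G_{ab},\qquad \Xi=\sum_{a\ne b}\big\langle G_{ab}(1+n_a+n_b)\big\rangle .$$

Since $(T-E)\psi=f-uD\psi$ and $T-E$ is self-adjoint,

$$|\langle[T,X]\rangle|\le2\|X\|\,\|f\|+|u|\,|\langle D\psi,X\psi\rangle|+|u|\,|\langle D\psi,X^*\psi\rangle| .$$

Here $\|X\|\lesssim\ell\lambda N^2R^2$. The last two terms are treated in the same way, so consider $\langle D\psi,m_{ab}G_{ab}\psi\rangle$. We split $D$ according to how the colliding pair meets $\{a,b\}$.

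Pairs disjoint from $\{a,b\}$ give projections commuting with $m_{ab}G_{ab}$. They contribute at most $\|m\|\lambda\epsilon^2$.

By (3.5), the pair $\{a,b\}$ contributes

$$O(\ell R^{3/2})\,\|\delta_{ab}\psi\|\,\|G_{ab}\psi\|.$$

For a pair $\{a,c\}$ with $c\ne a,b$, we apply (3.5) at $x=x_c$. The contribution is

$$O(\ell R^{3/2})\,\|\delta_{ac}\psi\|\,\|W_{ac}^{1/2}G_{ab}\psi\|,$$

and the pairs $\{b,c\}$ are analogous.

Now sum over the labels, using Cauchy–Schwarz, $G_{ab}^2\le\lambda G_{ab}$ and $\sum_{a,b,c}\|\delta_{ac}\psi\|^2\le2N\epsilon^2$. In view of (2.4), we arrive at

$$|\langle[T,X]\rangle|\lesssim\ell\,\Big(\lambda N^2R^2\,\mathcal E+\sqrt{\lambda NR^3\,\mathcal E\,\Xi}\,\Big).\tag{3.6}$$

## 4 Decay rates

In this Section the estimate (3.6) is used twice. The first application bounds $\mathcal C$ in terms of the weighted local density

$$B=\sum_a\langle Q_an_a\rangle,$$

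and the second bounds $B$. We then construct a slow eigenvector and turn to the time evolution.

### 4.1 Definitions

The relative velocity vanishes on the two lines $k=k'$ and $k+k'=\pi$. We choose functions $\theta$ and $w$ as in Section 3.1, with values in $[0,1]$, such that $\theta/V$ and $Lw/(8\cos k)$ are admissible and

$$\mathcal C\lesssim\sum_{a\ne b}\big\langle(2\theta_{ab}+w_{ab})Q_{ab}\big\rangle .\tag{4.1}$$

To check (4.1), we fix the momenta $k_1,\dots,k_N$ and compare the two sides on the spin vector $\psi(k_1,\dots,k_N)$. By antisymmetry, this vector vanishes unless each momentum occurs at most twice.

**The case $N<50$.** Let $\theta$ be the indicator of $\{V\ne0\}$ and $w$ that of $\{k=k',\ \cos k\ne0\}$. On the momentum lattice, a non-zero value of $|\sin p|$ or $|\cos(P/2)|$ is at least $1/L>\rho/50$. This gives admissibility.

Suppose that the numbers $\sin k_a$ are not all equal. For any pair with $\theta_{ab}=0$ there is then a particle $c$ with $\theta_{ac}=\theta_{bc}=1$, and (4.1) follows from (A.1).

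Otherwise all momenta lie in a set $\{k,\pi-k\}$. If $N\ge3$, two of them coincide, and $\cos k\ne0$ by the exclusion principle. The same conclusion holds for $N=2$, since total momentum $\pi$ was excluded. The coinciding pair is a singlet, so $w_{ab}Q_{ab}$ acts as the identity. As $\mathcal C$ is bounded, (4.1) follows again.

**The case $N\ge50$.** Put $w=0$, $J=\lceil200R\rceil$ and $d=2\pi/J$. Take a smooth partition of unity on the circle,

$$\phi_i(k)=\phi(k/d-i),\qquad i\in\mathbb Z_J,$$

where $\phi\ge0$ is a fixed function supported in $(-1,1)$. Call $(i,j)$ *resonant* if $(i-j)d$ or $(i+j)d-\pi$ lies within $4d$ of $2\pi\mathbb Z$. Each $i$ has at most 18 resonant partners. Define

$$\theta(k,k')=1-\sum_{(i,j)\ \rm resonant}\phi_i(k)\phi_j(k').\tag{4.2}$$

Then $\theta=0$ if $k-k'$ or $k+k'-\pi$ lies within $2d$ of $2\pi\mathbb Z$, and $\theta=1$ if both are at distance at least $6d$. On the support of $\theta$ we have $|V|^{-1}\lesssim\mathsf e$, and each derivative of $\theta/V$ costs a factor $O(R)$. So $\theta/V$ is admissible.

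For a given $a$, the number of particles $c$ with $\theta_{ac}\ne1$ is at most $4(1+12L/J)\le N/3$. Hence every pair $(a,b)$ has at least $N/3$ particles $c$ with $\theta_{ac}=\theta_{bc}=1$. Averaging (A.1) over them gives

$$Q_{ab}\le\frac{15}N\sum_c\big(\theta_{ac}Q_{ac}+\theta_{bc}Q_{bc}\big),$$

with the convention $Q_{aa}=0$. Summation over $a<b$ proves (4.1).

### 4.2 First virial identity

Take

$$m=\mathsf c\,\frac\theta V+\mathsf h\,\frac{Lw}{8\cos k},\qquad G_{ab}=Q_{ab}.$$

Here $\ell=L$, $\lambda=1$ and $\Xi=2\mathcal C+2B$. The vector $Q_{ab}\psi$ is symmetric in $x_a,x_b$, and $T$ commutes with $Q_{ab}$. Thus (3.3) and (3.4) give

$$\sum_{a\ne b}\big\langle(2\theta_{ab}+w_{ab})Q_{ab}\big\rangle=L\sum_{a\ne b}\big\langle\delta_{ab}\psi,(\theta_{ab}+w_{ab})Q_{ab}\psi\big\rangle-\langle[T,X]\rangle .$$

The first term on the right has modulus at most $2L\epsilon\sqrt{\mathcal C}\le2\sqrt{\Lambda\mathcal E\mathcal C}$. For the second we use (3.6), noting that $LN^2R^2=L^3\le\Lambda$ and $L^2NR^3=\Lambda$. Together with (4.1), this yields

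$$\mathcal C\lesssim\Lambda\mathcal E+\sqrt{\Lambda\mathcal E\,(\mathcal C+B)} .\tag{4.3}$$

Since $B\le2N\mathcal C$, this already proves (2.5) when $N<50$.

### 4.3 Second virial identity

Assume now $N\ge50$. We have to show that the particles do not accumulate on the scale $R$ of their mean distance.

Appendix A provides a function $\Phi(r)=\sum_{|\kappa|\le d}\hat\Phi(\kappa)e^{i\kappa r}\ge0$ such that

$$W\lesssim\Phi,\qquad \sum_r\Phi(r)\lesssim R,\qquad \hat\Phi(0)\lesssim\frac1N,\qquad \sum_\kappa|\hat\Phi(\kappa)|\lesssim1 .\tag{4.4}$$

The terms of $B$ containing $Q_{ab}W_{ab}$ add up to at most $2\mathcal C$. For the others we use

$$\Phi\le2\,\theta\Phi\theta+2\,(1-\theta)\Phi(1-\theta).$$

It follows that

$$B\lesssim\mathcal C+B_1+B_2,\tag{4.5}$$

where, with sums over distinct labels,

$$B_1=\sum_{a,b,c}\big\langle Q_{ab}\,\big((1-\theta)\Phi(1-\theta)\big)_{ac}\big\rangle,\qquad B_2=\sum_{a,b,c}\big\langle Q_{ab}\,(\theta\Phi\theta)_{ac}\big\rangle .$$

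The term $B_1$ is controlled by the exclusion principle. Fix $a,b$ and put $\varphi=Q_{ab}\psi$, which is antisymmetric in the remaining particles. By (4.2), $(1-\theta_{ac})\varphi$ is the sum of the vectors

$$\varphi^c_{ij}=\phi_i(k_a)\phi_j(k_c)\varphi$$

over resonant pairs. The operator $\Phi_{ac}$ changes $k_a$ by at most $d$, so it couples each $\varphi^c_{ij}$ to a bounded number of the others. Hence

$$\big\|\Phi_{ac}^{1/2}(1-\theta_{ac})\varphi\big\|^2\lesssim\sum_{(i,j)\ \rm resonant}\langle\varphi^c_{ij},\Phi_{ac}\varphi^c_{ij}\rangle .$$

For fixed $x_a$, the operator $\phi_j(k_c)\Phi(x_a-x_c)\phi_j(k_c)$ is a positive one-particle operator. Its trace, including spin, is

$$2\hat\Phi(0)\sum_k\phi_j(k)^2\lesssim1 .$$

On antisymmetric vectors, its sum over $c$ is bounded by this trace. We deduce

$$\sum_c\big\|\Phi_{ac}^{1/2}(1-\theta_{ac})\varphi\big\|^2\lesssim\sum_i\|\phi_i(k_a)\varphi\|^2\le\|\varphi\|^2 .$$

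Summing over $a,b$ gives

$$B_1\lesssim\mathcal C.\tag{4.6}$$

The term $B_2$ is a commutator, up to its mean value. For $|\kappa|\le d$, define

$$F_\kappa(k,k')=\frac{\theta(k,k')\,\theta(k+\kappa,k'-\kappa)}{V(k,k')+V(k+\kappa,k'-\kappa)},$$

extended by zero where the numerator vanishes. Set

$$\tilde m=\sum_{0<|\kappa|\le d}\hat\Phi(\kappa)\cot\frac\kappa2\;e^{i\kappa r}F_\kappa .$$

By (3.1),

$$\theta\Phi\theta=\hat\Phi(0)\,\theta^2+[T_2,\tilde m].\tag{4.7}$$

Let us check that $\tilde m$ has size $R$. The denominator of $F_\kappa$ equals

$$8\cos\frac P2\,\sin\Big(p+\frac\kappa2\Big)\cos\frac\kappa2 .$$

On the support of $\theta$ we have $|\cos(P/2)|\gtrsim\rho$ and $|\sin(p+\kappa/2)|\gtrsim|\sin p|+\rho$. So the derivatives of $F_\kappa$ in $(k,k',\kappa)$ of order $n\le2$ are $O(R^n\mathsf e)$. Therefore $F_0$ and $(F_\kappa-F_0)/(R\kappa)$ are admissible, uniformly in $\kappa$. Now write

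$$\tilde m=\frac{\mathsf c*\Phi}{L}\,F_0+\sum_{0<|\kappa|\le d}\Big(R\,\kappa\cot\frac\kappa2\;\hat\Phi(\kappa)\,e^{i\kappa r}\Big)\frac{F_\kappa-F_0}{R\kappa},$$

where $*$ is convolution on $\mathbb Z_L$. By (4.4), the norms of the multiplication operators add up to $O(R)$, as required.

We apply (3.6) to

$$\tilde X=\sum_{a\ne c}\tilde m_{ac}G_{ac},\qquad G_{ac}=\sum_{b\ne a,c}Q_{ab}\le Q_a,$$

so that $\ell=R$ and $\lambda=N$. Using $\sum_aQ_a\psi=2\mathcal C\psi$ and (A.2), we find

$$\Xi\le2N\mathcal C+NB+2\mathcal C\sum_c\langle n_c\rangle\le2N\mathcal C+11NB .$$

Since $N^3R^3=L^3\le\Lambda$ and $N^3R^5=\Lambda$, equations (4.7) and (3.6) give

$$B_2\le2N\hat\Phi(0)\,\mathcal C+|\langle[T,\tilde X]\rangle|\lesssim\mathcal C+\Lambda\mathcal E+\sqrt{\Lambda\mathcal E\,(\mathcal C+B)} .$$

Insert this and (4.6) into (4.5), and absorb the square root. We obtain

$$B\lesssim\mathcal C+\Lambda\mathcal E .$$

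Then (4.3) becomes $\mathcal C\lesssim\Lambda\mathcal E+\sqrt{\Lambda\mathcal E\mathcal C}$, which is (2.5). **The resolvent estimate (1.2) is proved.**

Applying it to an eigenvector of definite spin, with $E$ equal to the real part of the eigenvalue, gives the lower bound for $g_N$ in (1.3). The lower bound for $g$ follows from (2.1) and (2.2).

### 4.4 Slow spin waves

For the upper bounds we use the Lieb–Wu equations with one flipped spin, as in [8], but with momenta centred at $\pi/2$, where the velocity is stationary. The wave function is taken in the determinant form due to McGuire and Edwards [14, 15], which makes it easy to see that it does not vanish.

Let $z_j=e^{ik_j}$, $1\le j\le N$, be distinct complex numbers with

$$\prod_jz_j^L=1,\qquad \alpha_j:=z_j^L-1\ne0 .$$

Let $\Omega(x_0,\dots,x_{N-1})$ be the determinant whose first row is $(\alpha_jz_j^{x_0})_j$ and whose other rows are $(z_j^{x_l})_j$, $1\le l<N$. For a down spin at $x_0$ and up spins at $x_1,\dots,x_{N-1}$, put $\psi=\Omega$, using representatives $x_0\le x_l\le x_0+L$. This defines a function on $\mathbb Z_L^N$. Indeed, the choices $x_l=x_0$ and $x_l=x_0+L$ give rows that differ by the first row, and a common shift by $L$ has no effect.

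Set $E=-2\sum_j\cos k_j$. The equation $H_{\rm eff}\psi=E\psi$ holds when no up spin sits at $x_0$. When $x_1=x_0$, the two hops $x_1\to x_0-1$ and $x_0\to x_0+1$ require a change of representative. Up to the factor $\prod_jz_j^{x_0}$, the value of $(H_{\rm eff}-E)\psi$ is then a determinant whose first two rows are

$$(\alpha_j)_j,\qquad \big(\alpha_j(z_j-z_j^{-1})+u\big)_j .$$

Thus $\psi$ solves the eigenvalue equation as soon as

$$2i\sin k_j+u/\alpha_j\quad\text{is independent of }j.\tag{4.8}$$

Choose an integer $\nu$ such that the numbers

$$k_j^0=\frac{2\pi}L\Big(\nu+j+\frac1N\Big),\qquad 1\le j\le N,$$

lie within $2\pi(N+1)/L$ of $\pi/2$. There are at least two consecutive choices of $\nu$. For $N=2$ we take one with $k_1^0+k_2^0\ne\pi$ modulo $2\pi$. Within distance $2\pi/L$ of these momenta,

$$|\sin k-1|\lesssim\rho^2,\qquad |\cos k|\lesssim\rho .$$

We look for $k_j=k_j^0+2\xi_j/L$ with $\sum_j\xi_j=0$. Condition (4.8) then says that $\cot(\pi/N+\xi_j)-(4/u)\sin k_j$ is independent of $j$. Write

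$$\cot\Big(\frac\pi N+\xi\Big)=\cot\frac\pi N-\frac{\xi}{\sin^2(\pi/N)}+\eta(\xi),\qquad |\eta'(\xi)|\lesssim N^3|\xi|\quad\text{for }|\xi|\le\frac1N .$$

If $\mathsf P$ subtracts from a vector the mean of its entries, the equations become

$$\xi=\sin^2\frac\pi N\;\mathsf P\Big(\eta(\xi_j)-\frac4u(\sin k_j-1)\Big)_{j} .\tag{4.9}$$

In the rest of this subsection the $O$-constants may depend on $u$, but not on $N$. At $\xi=0$, the right side of (4.9) is $O(\rho^2/N^2)=O(L^{-2})$. On a ball $\max_j|\xi_j|\le A/L^2$, its Lipschitz constant is $O(1/L)$. For suitable $A=A(u)$ and $L\ge L_0(u)$, it is therefore a contraction of this ball. With $s_j=\sin k_j^0$ and $\bar s=N^{-1}\sum_js_j$, the fixed point satisfies

$$\xi_j=-\frac4u\sin^2\frac\pi N\,(s_j-\bar s)+O(L^{-3}).$$

In particular, the $z_j$ are distinct and the $\alpha_j$ are non-zero.

The numbers $\sin k_j$ are not all equal. For $N\ge3$ this is because the $z_j$ are distinct, and for $N=2$ it follows from the choice of $\nu$. By (4.8), the rows $(\alpha_j)_j$ and $(1)_j$ are then linearly independent. The rows $(z_j^y)_j$, $0\le y<L$, span $\mathbb C^N$, so these two rows can be completed to a non-zero determinant $\Omega(0,0,x_2,\dots,x_{N-1})$.

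Hence $D\psi\ne0$, and so $\mathrm{Im}\,E<0$. The vector $\psi$ has $S^z=N/2-1$ and a non-real eigenvalue, so its total spin is $N/2-1$. Expanding the energy and using $\sum_j\xi_j=0$, we obtain

$$E=-2\sum_j\cos k_j^0-\frac{16\sin^2(\pi/N)}{uL}\sum_j(s_j-\bar s)^2+O\Big(\frac{N^3}{L^6}\Big).\tag{4.10}$$

Since $|s_j-\bar s|\lesssim\rho^2$, it follows for $L\ge L_0(u)$ that

$$0<-\mathrm{Im}\,E\lesssim\frac{\gamma}{|u|^2}\frac{N^3}{L^5}.$$

Taking $N=2$ in (2.1) gives the upper bound for $g$. **This completes the proof of (1.3).** At $N=L$, the second term of (4.10) is $-8\sin^2(\pi/L)/u$, in agreement with [10].

### 4.5 Relaxation to the dark states

Because $H_{\rm eff}$ is not normal, the gap alone does not control finite times. We use the following theorem of Wei [16]. If $A$ is an m-accretive operator on a Hilbert space and $\|(A-iE)\psi\|\ge\mu\|\psi\|$ for all real $E$ and all $\psi$ in its domain, then

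$$\|e^{-tA}\|\le e^{\pi/2-\mu t}\qquad(t\ge0).$$

Fix $S$, and let $\mathcal H_N'$ be the orthogonal complement of $\mathcal D$ in $\mathcal H_{N,S}$. On this space the theorem applies to $A=iH_{\rm eff}$, with $\mu=\mu_N$ given by (1.2) or (2.2). Thus

$$Y_N=\int_0^\infty e^{itH_{\rm eff}^*}e^{-itH_{\rm eff}}\,dt$$

is well defined on $\mathcal H_N'$ and satisfies

$$\|Y_N\|\le\frac{e^\pi}{2\mu_N},\qquad i(H_{\rm eff}^*Y_N-Y_NH_{\rm eff})=-1 .$$

Put $y_N=\sum_{N'\le N}\|Y_{N'}\|$ and $y=y_{2L}$. Define $Z=Y_N+y_{N-2}$ on each $\mathcal H_N'$, and $Z=0$ on $\mathcal D$. Let $\Pi$ be the projection onto $\bigoplus_N\mathcal H_N'$.

The operator $\Gamma_x$ maps $\mathcal H_{N,S}$ into $\mathcal H_{N-2,S}$, where $Z\le y_{N-2}$. Moreover $\sum_x\Gamma_x^*\Gamma_x=2\gamma D$. On $\mathcal H_N'$ we therefore have

$$\mathcal L^*Z=i(H_{\rm eff}^*Z-ZH_{\rm eff})+\sum_x\Gamma_x^*Z\Gamma_x\le-1-2\gamma y_{N-2}D+2\gamma y_{N-2}D .$$

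This means $\mathcal L^*Z\le-\Pi$. We also have

$$\mathcal L^*\Pi=-\sum_x\Gamma_x^*\Pi_{\mathcal D}\Gamma_x\le0$$

on the space of spin $S$. The semigroup $e^{t\mathcal L^*}$ preserves positivity, so

$$t\,e^{t\mathcal L^*}\Pi\le\int_0^te^{s\mathcal L^*}\Pi\,ds\le Z\le y\,\Pi .$$

Taking $t=ey$ and iterating gives $e^{t\mathcal L^*}\Pi\le e^{1-t/(ey)}\,\Pi$. Finally, since $N=2S+2M$,

$$y\lesssim\frac{(1+|u|)^2}{\gamma}\sum_{M\ge1}\frac{L^5}{M(S+M)^3}+\frac{\log L}\gamma\lesssim\frac{(1+|u|)^2}{\gamma}\,\frac{L^5\log(2+S)}{(1+S)^3}.$$

**This proves (1.4).** For a state without definite spin, one sums the operator inequalities over $S$.

Conversely, start from the eigenvector of Section 4.4 with $N=2S+2\le L$. Its first loss event leads to a ferromagnetic state, so the left side of (1.4) equals $e^{-2|\mathrm{Im}E|t}$. By (4.10), for fixed $u$ the relaxation time of this state is at least of order $L^5/(1+S)^3$. For $S=0$ this matches (1.4).

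## 5 Conclusion

The slowest decay rate of the periodic Hubbard chain with two-body loss has been determined up to constants for every particle number $2\le N\le L$, every interaction and every loss rate. At positive density, no spin sector decays at a rate of smaller order than the single spin flips considered in [8, 10]. At low density, the spin waves carried by momenta near $\pi/2$ are much slower, and they lead to a gap and a worst-case relaxation time of orders $L^{-5}$ and $L^5$.

Some questions are not settled here. The constants in (1.3) do not match, and it would be interesting to know whether minimizing (4.10) over the choice of momenta gives the exact leading term. We have not shown that the factor $M$ in (1.2) is optimal for large $M$, nor that the logarithm in (1.4) is needed. The power laws for the density discussed in [3, 4] concern the limit $L\to\infty$ at fixed time, which our bounds do not reach. Finally, the proof uses the fact that in one dimension the energy and the total momentum of a pair, when the latter differs from $\pi$, determine its two momenta. In higher dimensions there are additional dark states [2], and a different argument would be required.

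## A Auxiliary formulae

**Spin exchanges.** For distinct $a,b,c$ we have $\sigma_{ab}=\sigma_{ac}\sigma_{bc}\sigma_{ac}$. The triangle inequality gives $\|Q_{ab}\chi\|\le2\|Q_{ac}\chi\|+\|Q_{bc}\chi\|$ for every spin vector $\chi$. Hence

$$Q_{ab}\le5\,(Q_{ac}+Q_{bc}).\tag{A.1}$$

Summing over pairs, we obtain for every $c$

$$\sum_{a<b}Q_{ab}\le5N\,Q_c .\tag{A.2}$$

**Trigonometric sums.** With $\kappa$ running over the non-zero momenta,

$$\mathsf c(0)=0,\qquad \mathsf c(r)=i(L-2r)\quad(0<r<L),\qquad \sum_{\kappa\ne0}\frac1{\sin^2(\kappa/2)}=\frac{L^2-1}3 .\tag{A.3}$$

For $\beta\in\mathbb R$ and $\omega\in\{\frac12,1\}$, comparison with an integral gives

$$\frac1L\sum_k\frac1{(|\sin(\beta+\omega k)|+\rho)^2}\lesssim\frac1{L\rho^2}+\frac1\rho\lesssim R .\tag{A.4}$$

Bounding the other factor of $\mathsf e$ by $R$, we see that $L^{-1}\sum\mathsf e^2\lesssim R^3$ when the sum is taken at fixed $k$, at fixed $k'$ or at fixed $P$.

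**The function $\Phi$.** Let $n=\lceil L/J\rceil$ and define

$$\mathcal F(y)=\frac1{nL}\Big|\sum_{j=0}^{n-1}e^{2\pi ijy/L}\Big|^2,\qquad \Phi=\mathcal F*W .$$

The Fejér kernel $\mathcal F$ has total mass one. It contains $2n-1\lesssim N$ frequencies, all of modulus at most $d$. Consequently

$$\sum_r\Phi(r)=\sum_rW(r)\lesssim R,\qquad |\hat\Phi(\kappa)|\le\hat\Phi(0)\lesssim\frac1N .$$

Moreover $\mathcal F(y)\le J/(4|y|^2)$, so at least half of its mass lies in $|y|\le J$. On this set $W(r-y)\ge(1+J/R)^{-2}W(r)$. Thus $W\lesssim\Phi$, and (4.4) follows.
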